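\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ro}{\varrho_0}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\begin{document}

\title[Entropy bounds by comparison]{Entropy bounds by comparison for the
one-dimensional heat conductive compressible Navier--Stokes equations
with far field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xin proved that the Cauchy problem for a one-dimensional viscous and
heat conductive ideal gas is globally well-posed, and that its entropy stays
bounded on finite time intervals, when the initial density decays slowly to
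vacuum at infinity. We give a short proof of this theorem. Their two De Giorgi
iterations are replaced by comparison of the temperature with one explicit
barrier, a local average of a power of the initial density taken in the moving
Eulerian coordinate. Local and global existence come from a single set of
estimates on bounded intervals. The proof needs no assumption on the second
derivative of the density.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equations and earlier work}
The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous and
heat conductive ideal gas on the line satisfy
\begin{gather*}
\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)+p_x=\mu u_{xx},\\
c_v\rho(\theta_t+u\theta_x)+pu_x=\kappa\theta_{xx}+\mu u_x^2,
\qquad p=R\rho\theta,
\end{gather*}
where $\mu,\kappa,c_v,R$ are positive constants. The entropy $s$ is given by
$p=Ae^{s/c_v}\rho^\gamma$, with $A>0$ and $\gamma=1+R/c_v$. It is therefore
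bounded exactly when $\theta$ is comparable to $\rho^{\gamma-1}$. Near vacuum
this is a pointwise statement that the usual energy spaces do not provide.

Without vacuum, global solvability for large data goes back to Kazhikhov and
Shelukhin \cite{KS}; see also \cite{AKM}. Li \cite{Li} extended it to
nonnegative densities on a bounded interval. Li and Xin obtained solutions with
bounded entropy and far field vacuum, first for $\kappa=0$ in \cite{LX0} and
then for $\kappa>0$ in \cite{LX}, for densities that decay no faster than
$|x|^{-2}$. They showed in \cite{LXfast}, by a Hopf type lemma, that this rate
is sharp.

The entropy bounds of \cite{LX} rest on singularly weighted energy estimates
and two De Giorgi iterations, one for the entropy equation and one for the
temperature equation. The three-dimensional results of Li and Xin \cite{LX3}
and of Liu and Zhong \cite{LZ} follow the same scheme. The purpose of this
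paper is to prove the theorems of \cite{LX}, including well-posedness, by a
more elementary argument.

\subsection{Main results and ideas of the proof}
As in \cite{Li,LX}, let $x=\eta(y,t)$ be the flow map, $J=\eta_y$, and let $v$
and $\vt$ be the velocity and temperature as functions of $(y,t)$. The density
is $\ro(y)/J$. With
\[
P=\ro\vt,\qquad G=\frac{\mu v_y-RP}{J},\qquad q=\frac{\vt_y}{J},
\]
where $G$ is the effective viscous flux, the system reads
\begin{align}
J_t&=v_y,\label{eJ}\\
\ro v_t&=G_y,\label{ev}\\
c_v\ro\vt_t&=\kappa q_y+v_yG,\label{eT}
\end{align}
and the entropy is
\begin{equation}\label{ent}
s=c_v\log\Big(\frac RA\,J^{\gamma-1}\,\frac{\vt}{\ro^{\gamma-1}}\Big).
\end{equation}
We prescribe $(J,v,\vt)|_{t=0}=(J_0,v_0,\vt_0)$, denote the initial entropy by
$s_0$, and always assume
\begin{equation}\tag{H0}
\begin{gathered}
0<\ro\in W^{1,\infty}(\R),\qquad 0<\inf J_0\le\sup J_0<\infty,\qquad
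\vt_0\ge0,\\
\sqrt{\ro}\,v_0,\ \sqrt{\ro}\,v_0^2,\ \sqrt{\ro}\,\vt_0,\
\sqrt{\ro}\,J_0',\ v_0',\ \ro^{3/2}\vt_0'\in L^2(\R).
\end{gathered}
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$ norm in $y$, and $L^p_tX$ for
$L^p(0,T;X)$.

\begin{definition}\label{def}
A \emph{solution} on $[0,T]$ is a triple $(J,v,\vt)$, continuous on
$\R\times[0,T]$, which takes the initial values, satisfies
\eqref{eJ}--\eqref{eT} almost everywhere, and has the following properties:
$J$ lies between two positive constants, $\vt\ge0$, and, with $\omega=\ro$,
\begin{equation}\label{reg}
\begin{aligned}
\sqrt{\ro}\,v,\ \ \sqrt{\ro}\,v^2,\ \ \sqrt{\ro}\,\vt,\ \ v_y,\ \
\omega\sqrt{\ro}\,\vt_y,\ \ \omega J_y/\sqrt{\ro}\ &\in L^\infty_tL^2,\\
vv_y,\ \ \vt_y,\ \ \sqrt{\ro}\,v_t,\ \ \omega\ro\vt_t,\ \ \omega q_y,\ \
\omega v_{yy}/\sqrt{\ro}\ &\in L^2_tL^2.
\end{aligned}
\end{equation}
A \emph{global solution} is a solution on $[0,T]$ for every $T>0$.
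\end{definition}

The regularity of $J_t=v_y$ and $J_{yt}=v_{yy}$ is contained in \eqref{reg}.
The conditions of finite mass and slow decay are
\begin{equation}\tag{H1}
\ro\in L^1(\R),\qquad |(\ro^{-1/2})'|\le K\quad\text{for some }K>0.
\end{equation}
In particular they give $|\ro'|\le 2K\ro^{3/2}\le C\ro$.

\begin{theorem}\label{t1}
Assume \textup{(H0)}.

\textup{(i)} There is a solution on $[0,T]$ for some $T>0$.

\textup{(ii)} If \textup{(H1)} holds, there is a global solution, and it is
the only solution on each $[0,T]$.

\textup{(iii)} If \textup{(H1)} holds and
$\sqrt{\ro}\,\vt_0',\,J_0'/\sqrt{\ro}\in L^2$, then for every $T$ this
solution satisfies \eqref{reg} with $\omega=1$. Moreover
$\vt_{yy}\in L^2_tL^2$ and
$J-J_0,\sqrt{\ro}\,v,\ro\vt\in C([0,T];L^2)$.
\end{theorem}

\begin{theorem}\label{t2}
Assume \textup{(H0)}, \textup{(H1)} and $\inf s_0>-\infty$. Then $s$ is
bounded from below on $\R\times[0,T]$ for every $T>0$.
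\end{theorem}

\begin{theorem}\label{t3}
Assume \textup{(H0)}, \textup{(H1)}, $\sup s_0<\infty$ and
$\ro^{-\gamma/2}v_0'\in L^2$. Then $s$ is bounded from above on
$\R\times[0,T]$ for every $T>0$.
\end{theorem}

To bound \eqref{ent} one would like to compare $\vt$ with
$\ro^{\gamma-1}e^{\pm Mt}$. However, the heat conduction operator applied to
$\ro^{\gamma-1}$ produces $\ro''$ and $J_y$. In \cite{LX} the first is
controlled by a hypothesis. The second is controlled only in a weighted $L^2$
space, and the iterations turn such integral information into pointwise
bounds.

We change the comparison function so that neither term appears. Our barrier
$\Phi$, defined in \eqref{Phi}, is an average of $\ro^{\gamma-1}$ over an
interval of length about $\ro^{-1/2}$, with a kernel that is smooth in the
\emph{Eulerian} variable. Since $J^{-1}\partial_y=\partial_x$, both derivatives
fall on the kernel, and each gains a factor $\sqrt{\ro}$. The motion of the
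kernel costs only $\|v_y\|_\infty$. Multiples of $\Phi$ by functions of time
are then sub- and supersolutions of the temperature equation. The lower bound
follows at once, and the upper bound needs one linear weighted estimate to
control the viscous heating.

For existence we show that all the norms in \eqref{reg} are controlled by the
bounds of $J$ and by $\int_0^T\|P\|_\infty\,dt$. These quantities are bounded
for a short time by continuity, and for all time, under (H1), by testing
\eqref{eT} with $(1+\vt)^{-1}$. Thus each energy estimate is made only once.

\begin{remark}
Theorems \ref{t1}--\ref{t3} contain Theorems 1.1--1.3 of \cite{LX}, whose
precise forms are Theorems 3.1, 4.1, 5.1 and 6.1 there (we use the numbering
of the February 2020 arXiv version). The entropy bounds in \cite{LX} also
assume $(1/\ro)''\in L^\infty$ and the data conditions of Theorem
\ref{t1}(iii). The upper bound there assumes further that
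\[
\ro^{(1-\gamma)/2}v_0,\quad \ro^{1-\gamma/2}\vt_0,\quad
\ro^{-\gamma/2}G|_{t=0}\in L^2 .
\]
The last two conditions imply ours, because $\mu v_y=JG+RP$. The density
$\ro=(2\sqrt{1+y^2}+\sin y)^{-2}$ satisfies (H1), although $(1/\ro)''$ is
unbounded.
\end{remark}

\begin{remark}
Definition \ref{def} is the class of \cite[Theorem 3.1]{LX}, and Theorem
\ref{t1}(iii) gives the class of \cite[Theorem 4.1]{LX}. The introductory
Definition 1.1 of \cite{LX} also lists $\vt\in L^\infty$. Those two theorems do
not assert this, and it cannot hold in general, since the hypotheses allow
$\ro=(1+y^2)^{-1}$ and $\vt_0=(1+y^2)^{1/8}$. It does hold under the
assumptions of Theorem \ref{t3}.
\end{remark}

\begin{remark}
Much of the supporting argument is adapted from earlier work. The formula for
$J$ and the use of entropy dissipation to bound it are due to Kazhikhov and
Shelukhin \cite{KS}; for the formula in the present coordinates see \cite{Li}.
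The estimates in Section \ref{s2}, the functional used for uniqueness, and the
singular weights in Section \ref{s6} follow \cite{LX}. Exhaustion by bounded
intervals is used in \cite{LXfast}. Smoothing at a variable scale is the idea
of the classical regularized distance \cite[Chapter VI]{St}. The new
ingredient is the barrier that moves with the flow. The only result on the
Navier--Stokes system that we quote is the classical existence theorem on a
bounded interval without vacuum, and we use none of its quantitative bounds.
\end{remark}

Section \ref{s2} contains the a priori estimates. Theorem \ref{t1} is proved
in Sections \ref{s3} and \ref{s4}, Theorem \ref{t2} in Section \ref{s5}, and
Theorem \ref{t3} in Section \ref{s6}.

The letters $c,C$ denote positive constants which may depend on the data and
on an upper bound for $T$, and $f\asymp g$ means $cg\le f\le Cg$. We fix
$\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. On
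any interval of length at least one,
\begin{equation}\label{sob}
\|f\|_\infty\le\|f\|_1+\|f_y\|_1,\qquad
\|f\|_\infty^2\le\|f\|_2^2+2\|ff_y\|_1 .
\end{equation}

\section{A priori estimates on bounded intervals}\label{s2}

\subsection{The approximate problem}
Let $I=(-n,n)$, $n\ge1$. We use the following theorem of Kazhikhov and
Shelukhin \cite{KS}; see also \cite[Chapter 2]{AKM}.

\begin{proposition}\label{pKS}
Let $\ro$ be positive and Lipschitz on $\bar I$. Suppose that the initial
values of $J,v,\vt$ belong to $H^1(I)$, that those of $J$ and $\vt$ are
positive on $\bar I$, and that the initial velocity vanishes at $\pm n$. Then
\eqref{eJ}--\eqref{eT}, with $v=\vt_y=0$ at $y=\pm n$, has a global solution.
The functions $J$ and $\vt$ are positive on $\bar I\times[0,\infty)$, and for
every $T$
\[
J\in H^1(0,T;H^1(I)),\qquad v,\vt\in L^2(0,T;H^2(I))\cap H^1(0,T;L^2(I)).
\]
\end{proposition}

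The theorem is usually stated for the specific volume $J/\ro$ in the mass
coordinate $\int_{-n}^y\ro$. This change of variable is a $W^{2,\infty}$
diffeomorphism, so it preserves the spaces above.

We apply it to the data
\[
\big(J_0,\ \chi(2y/n)\,v_0,\ \vt_0+1/n\big).
\]
Since $|v_0(y)|\le C(1+|y|)^{1/2}$, we have $\|v_0\|_{L^2(I)}\le Cn$. Hence
the norms in (H0) of these data, taken over $I$, are bounded uniformly in $n$.
We call the resulting solution the \emph{approximate solution} and omit the
index $n$. In estimates for it, norms and integrals are over $I$, and
constants do not depend on $n$.

We record two consequences of the equations. By Young's inequality,
\begin{equation}\label{vG}
v_yG\ge\frac{\mu^2v_y^2-R^2P^2}{2\mu J}.
\end{equation}
Next, differentiating $JG=\mu v_y-RP$ in time gives
\[
(JG)_t=F_y-(\gamma-1)v_yG,\qquad F:=\mu\frac{G_y}{\ro}-\kappa(\gamma-1)q .
\]
Since $v=q=0$ at $\pm n$, this equation holds weakly against all of $H^1(I)$,
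without boundary terms. Thus $JG\in L^2_tH^1$ and $(JG)_t\in L^2_t(H^1)^*$.
As $J^{\pm1}\in H^1(0,T;H^1)$, we may test with $WG$ for any Lipschitz
function $W(y)$. This yields
\begin{equation}\label{eG}
\frac12\frac d{dt}\int WJG^2+\int F\,(WG)_y
=\Big(\frac12-\gamma\Big)\int Wv_yG^2 .
\end{equation}
The same calculation applies to any solution on $\R$ when $W$ has compact
support.

\subsection{The conditional estimate}

\begin{proposition}\label{pest}
Suppose that the approximate solution satisfies
\begin{equation}\label{N}
N^{-1}\le J\le N\ \text{ on }I\times[0,T],\qquad
\int_0^T\|P\|_\infty\,dt\le N .
\end{equation}
Then the norms in \eqref{reg} with $\omega=\ro$, as well as
$\int_0^T(\|P\|_\infty^2+\|v_y\|_\infty^2)\,dt$, are bounded by a constant
depending only on $N$, the data, and an upper bound for $T$. Under the
assumptions of Theorem \ref{t1}\textup{(iii)}, the same holds with $\omega=1$.
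\end{proposition}

\begin{proof}
\emph{Step 1: the energy.} The function $E=v^2/2+c_v\vt$ satisfies
\begin{equation}\label{eE}
\ro E_t=(\kappa q+vG)_y .
\end{equation}
Test \eqref{eE} with $E$, and test \eqref{ev} with $4(v+v^3)$. Young's
inequality and \eqref{vG} give
\begin{align*}
\frac d{dt}\int\ro E^2+c\int\vt_y^2&\le C\int v^2v_y^2+C\int v^2P^2,\\
\frac d{dt}\int\ro(2v^2+v^4)+c\int(1+v^2)v_y^2&\le C\int(1+v^2)P^2 .
\end{align*}
Add a large multiple of the second inequality to the first. Since
$(1+v^2)P^2\le C(1+\|P\|_\infty)\ro E^2$, Gronwall's inequality and \eqref{N}
imply
\begin{equation}\label{st1}
\sup_{t\le T}\int\ro(v^2+v^4+\vt^2)
+\int_0^T\!\!\int(v_y^2+v^2v_y^2+\vt_y^2)\le C .
\end{equation}
Also $|PP_y|\le C(\ro\vt^2+\vt_y^2)$, so \eqref{sob} bounds $P$ in
$L^2_tL^\infty$.

\emph{Step 2: the flux.} Take $W=1$ in \eqref{eG}. We have
\[
\int|v_y|G^2\le C\|v_y\|_2\|G\|_2\big(\|G\|_2+\|G_y\|_2\big),
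\]
and $\ro$ is bounded. Therefore
\[
\frac d{dt}\int JG^2+\mu\int\frac{G_y^2}{\ro}
\le C\|\vt_y\|_2^2+C(1+\|v_y\|_2^2)\int JG^2 .
\]
By \eqref{st1} and Gronwall's inequality, $G$ is bounded in $L^\infty_tL^2$,
and $G_y/\sqrt{\ro}=\sqrt{\ro}\,v_t$ is bounded in $L^2_tL^2$. It follows that
$G$ and $v_y=(JG+RP)/\mu$ are bounded in
$L^\infty_tL^2\cap L^2_tL^\infty$.

\emph{Step 3: the remaining derivatives.} Put $a=\omega^2\ro$. In both cases
of the proposition, $\sqrt a\,\vt_0'$ and $\omega J_0'/\sqrt{\ro}$ belong to
$L^2$, and
\[
\omega\le C,\qquad \omega|\ro'|\le C\ro,\qquad |a'|\le C\omega\ro .
\]
Testing \eqref{eT} with $a\vt_t$ gives
\begin{align*}
&\frac\kappa2\frac d{dt}\int\frac{a\vt_y^2}{J}+c_v\|\omega\ro\vt_t\|_2^2
=\int\Big(a\vt_tv_yG-\kappa a'q\vt_t-\frac\kappa2av_yq^2\Big)\\
&\qquad\le\frac{c_v}2\|\omega\ro\vt_t\|_2^2
+C\|v_y\|_\infty^2\|G\|_2^2+C\|\vt_y\|_2^2
+C\|v_y\|_\infty\int\frac{a\vt_y^2}{J}.
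\end{align*}
Gronwall's inequality bounds $\omega\sqrt{\ro}\,\vt_y$ in $L^\infty_tL^2$ and
$\omega\ro\vt_t$ in $L^2_tL^2$. Then \eqref{eT} bounds $\omega q_y$ in
$L^2_tL^2$. Finally,
\[
\mu J_{yt}=\mu v_{yy}=GJ_y+(JG_y+RP_y),
\]
where
\[
\frac{\omega}{\sqrt{\ro}}\,|JG_y+RP_y|
\le C\Big(\frac{|G_y|}{\sqrt{\ro}}+\sqrt{\ro}\,\vt+|\vt_y|\Big)
\]
is bounded in $L^2_tL^2$. This is a linear ordinary differential equation for
$J_y$, with coefficient $G$ bounded in $L^2_tL^\infty$. It bounds
$\omega J_y/\sqrt{\ro}$ in $L^\infty_tL^2$, and hence
$\omega v_{yy}/\sqrt{\ro}$ in $L^2_tL^2$.
\end{proof}

\section{Local existence with far field vacuum}\label{s3}

\begin{proposition}\label{plim}
If \eqref{N} holds for all $n$ with the same $N$ and $T$, then a subsequence
of the approximate solutions converges to a solution on $[0,T]$. The limit
inherits the bounds of Proposition \ref{pest}.
\end{proposition}

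\begin{proof}
On a fixed bounded interval $\ro$ has a positive lower bound. There,
Proposition \ref{pest} bounds $(J,v,\vt)$ in
$L^\infty_tH^1\cap H^1(0,T;L^2)$ and $v$ in $L^2_tH^2$. By the
Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges
locally uniformly on $\R\times[0,T]$. By interpolation, $v_y$, and hence $G$,
converges strongly in $L^2_{\rm loc}$, while $q$ converges weakly. So the
equations and initial conditions pass to the limit. The bounds follow from
weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\textup{(i)}]
Choose $N\ge2$ with $2/N\le J_0\le N/2$. Let $T_n$ be the largest $T\le1$ for
which \eqref{N} holds. By \eqref{eJ} and Proposition \ref{pest},
\[
\|J(t)-J_0\|_\infty+\int_0^t\|P\|_\infty\,d\tau\le C\sqrt t,
\qquad 0\le t\le T_n .
\]
If $C\sqrt{T_n}<1/N$, all inequalities in \eqref{N} are strict up to time
$T_n$, and continuity forces $T_n=1$. Thus $T_n\ge\min\{1,(CN)^{-2}\}$ for
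every $n$, and Proposition \ref{plim} applies.
\end{proof}

\section{Global well-posedness with far field vacuum}\label{s4}

From now on we assume (H1).

\subsection{Control of $J$}

\begin{proposition}\label{pJ}
For every $T>0$, the approximate solutions satisfy \eqref{N} with $N$
independent of $n$.
\end{proposition}

\begin{proof}
By \eqref{eE}, $\int\ro E$ is conserved. Its initial value is bounded because
of (H0) and $\ro\in L^1$. Hence
\begin{equation}\label{mass}
\|P\|_1+\|\ro v\|_1\le C .
\end{equation}
Set $B=\exp(-\mu^{-1}\int_0^tG\,d\tau)$. Integrating $\mu J_t=JG+RP$ gives
\[
BJ=J_0+\frac R\mu\int_0^tBP\,d\tau .
\]
By \eqref{ev}, $\mu(\log B)_y=\ro(v|_{t=0}-v)$, which is bounded in $L^1$.
Thus $B(y,t)\asymp b(t):=B(0,t)$, and
\[
bJ\asymp1+\int_0^tbP\,d\tau .
\]
Average this relation over $I$. The mean of $J$ equals that of $J_0$, so
\eqref{mass} gives $c\le b\le C+C\int_0^tb\,d\tau$. Therefore $b\asymp1$ on
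$[0,T]$, and
\begin{equation}\label{JP}
J\asymp1+\int_0^tP\,d\tau .
\end{equation}

It remains to bound $\int_0^T\|P\|_\infty\,dt$. By \eqref{vG} and $J\ge c$,
we have $v_yG\ge-CP(1+\vt)$. Testing \eqref{eT} with $(1+\vt)^{-1}$ therefore
yields
\[
\kappa D\le c_v\frac d{dt}\int\ro\log(1+\vt)+C\|P\|_1,\qquad
D:=\int\frac{\vt_y^2}{J(1+\vt)^2}.
\]
Since $0\le\log(1+\vt)\le\vt$, \eqref{mass} shows that $\int_0^TD\,dt\le C$.
Now let $f=\ro(1+\vt)$, so that $\|f\|_1\le C$. By \eqref{sob},
$|\ro'|\le C\ro$ and the Cauchy--Schwarz inequality,
\[
\|f\|_\infty\le C+\int\ro|\vt_y|\le C+\Big(D\int Jf^2\Big)^{1/2}
\le C+C\big(D\|J\|_\infty\|f\|_\infty\big)^{1/2}.
\]
Together with \eqref{JP}, this gives
\[
\|P\|_\infty\le\|f\|_\infty\le C+CD\|J\|_\infty
\le C(1+D)\Big(1+\int_0^t\|P\|_\infty\,d\tau\Big).
\]
Gronwall's inequality and \eqref{JP} complete the proof.
\end{proof}

\subsection{Two properties of solutions on the line}\label{sscut}
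First, every solution satisfies
\begin{equation}\label{sup}
P,\ \ G,\ \ v_y,\ \ \sqrt{\ro}\,q\ \in L^2_tL^\infty .
\end{equation}
Indeed, by \eqref{reg} the functions $P^2$, $G^2$ and $\ro q^2$ are integrable
on $\R\times(0,T)$, and so are their $y$-derivatives
\[
2\ro\ro'\vt^2+2\ro^2\vt\vt_y,\qquad 2G\ro v_t,\qquad \ro'q^2+2q\,\ro q_y .
\]
Now apply \eqref{sob} and $\mu v_y=JG+RP$.

Second, (H1) gives $\ro^{-1/2}\le C(1+|y|)$. Hence $\chi_r(y)=\chi(y/r)$
satisfies
\begin{equation}\label{cut}
|\chi_r'|\le C\sqrt{\ro}\,\mathbf 1_{\{|y|\ge r\}},\qquad r\ge1 .
\end{equation}
When we test an equation on $\R$ with a function $\phi$, we mean that we test
with $\phi\chi_r$, integrate in time, and let $r\to\infty$. Integration by
parts creates an extra term $\iint f\chi_r'$, where $f$ is the product of
$\phi$ and the flux in the equation. By \eqref{cut}, this term tends to zero
whenever $\sqrt{\ro}\,f\in L^1(\R\times(0,T))$.

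\subsection{Global existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{t1}\textup{(ii)} and \textup{(iii)}]
Propositions \ref{pJ} and \ref{plim}, with a diagonal argument in $T$, give a
global solution. Under the assumptions of (iii) it satisfies \eqref{reg} with
$\omega=1$. In that case
\[
\vt_{yy}=Jq_y+\frac{J_y}{\sqrt{\ro}}\,\sqrt{\ro}\,q\in L^2_tL^2
\]
by \eqref{sup}. The functions $J-J_0$, $\sqrt{\ro}\,v$ and $\ro\vt$ are
continuous in $L^2$, since their time derivatives lie in $L^2_tL^2$.

For uniqueness, take two solutions and write $\hat f=f_1-f_2$. Then
\begin{gather*}
\hat J_t=\hat v_y,\qquad \ro\hat v_t=\hat G_y,\qquad
c_v\hat P_t=\kappa\hat q_y+G_2\hat v_y+v_{1y}\hat G,\\
J_1\hat G=\mu\hat v_y-R\hat P-G_2\hat J,\qquad
J_1\hat q=\hat\vt_y-q_2\hat J .
\end{gather*}
Test the first three equations with $\hat J$, $\hat v$ and $\hat P$. This is
allowed because $\hat J\in L^\infty_tL^2$, and $\sqrt{\ro}\,\hat v\hat G$ and
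$\hat P\hat q$ are integrable. For
$Y=\int(\hat J^2+\ro\hat v^2+c_v\hat P^2)$ we obtain
\[
\frac12Y'=\int\Big(\hat J\hat v_y-\hat G\hat v_y-\kappa\hat q\hat P_y
+(G_2\hat v_y+v_{1y}\hat G)\hat P\Big).
\]
Put $\alpha=|\hat v_y|+\sqrt{\ro}\,|\hat\vt_y|$ and
$\beta=|\hat J|+|\hat P|$. By \eqref{sup},
\[
k:=1+\|G_2\|_\infty+\|v_{1y}\|_\infty+\|\sqrt{\ro}\,q_2\|_\infty\in L^2(0,T).
\]
The formulas for $\hat G$ and $\hat q$, and $|\ro'|\le C\ro^{3/2}$, show that
\[
\Big|\hat G-\frac{\mu\hat v_y}{J_1}\Big|
+\sqrt{\ro}\,\Big|\hat q-\frac{\hat\vt_y}{J_1}\Big|
+\Big|\frac{\hat P_y}{\sqrt{\ro}}-\sqrt{\ro}\,\hat\vt_y\Big|\le Ck\beta .
\]
So the integrand is at most
$-c\alpha^2+Ck\alpha\beta+Ck^2\beta^2\le Ck^2\beta^2$. Hence $Y'\le Ck^2Y$,
and $Y(0)=0$ gives $Y\equiv0$.
\end{proof}

\section{Lower bound of the entropy}\label{s5}

Let $(J,v,\vt)$ be the solution on $\R\times[0,T]$, and fix $N\ge1$ with
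$N^{-1}\le J\le N$. In view of \eqref{ent}, we have to compare $\vt$ with
$\ro^{\gamma-1}$. Substituting $\mu v_y=JG+RP$ in \eqref{eT} gives
\begin{equation}\label{LT}
\cL\vt=\frac{JG^2}{\mu},\qquad
\cL w:=c_v\ro w_t-\kappa\Big(\frac{w_y}{J}\Big)_y-\frac R\mu G\ro w .
\end{equation}

\subsection{A comparison principle}

\begin{lemma}\label{lcomp}
Let $w$ be continuous on $\R\times[0,T]$, with $w_t$, $w_y$ and $(w_y/J)_y$
square integrable on bounded sets, and with
$\sqrt{\ro}\,w_+\in L^\infty_tL^2$. If $\cL w\le0$ and $w(\cdot,0)\le0$, then
$w\le0$.
\end{lemma}

\begin{proof}
Multiply by $w_+\chi_r^2$ and integrate. By \eqref{cut},
\[
w_y\,(w_+\chi_r^2)_y\ge-w_+^2|\chi_r'|^2\ge-C\ro w_+^2 .
\]
Consequently
\[
\int\ro w_+^2\chi_r^2\,dy\le
C\int_0^t(1+\|G\|_\infty)\int\ro w_+^2\,dy\,d\tau .
\]
Let $r\to\infty$, and use \eqref{sup} and Gronwall's inequality.
\end{proof}

\subsection{The barrier}
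Define
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(y,t)&=\int_\R\ro(z)^{\gamma-\frac12}\,\chi\big(\zeta(y,z,t)\big)\,dz,\\
\zeta(y,z,t)&=\lambda\sqrt{\ro(z)}\int_z^yJ(\xi,t)\,d\xi,\qquad\lambda=4NK .
\end{aligned}
\end{equation}
The last integral is the signed distance, at time $t$, between the particles
labelled $z$ and $y$.

\begin{proposition}\label{pbar}
We have $\Phi\asymp\ro^{\gamma-1}$ on $\R\times[0,T]$, and
\begin{equation}\label{LPhi}
|\cL\Phi|\le c_v\,m(t)\,\ro\Phi,\qquad
m:=C(1+\|v_y\|_\infty+\|G\|_\infty)\in L^2(0,T).
\end{equation}
\end{proposition}

\begin{proof}
The function $\sigma=\ro^{-1/2}$ is $K$-Lipschitz, and
\[
\frac{4K|y-z|}{\sigma(z)}\le|\zeta|\le\frac{4N^2K|y-z|}{\sigma(z)} .
\]
If $|\zeta|\le2$, then $|\sigma(y)-\sigma(z)|\le K|y-z|\le\sigma(z)/2$. Hence
\begin{equation}\label{supp}
\ro(z)\asymp\ro(y)\quad\text{and}\quad|y-z|\le\sigma(y)/K
\qquad\text{whenever }|\zeta|\le2 .
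\end{equation}
Conversely, if $|y-z|\le\sigma(y)/(8N^2K)$, then $\sigma(z)\ge\sigma(y)/2$,
and so $|\zeta|\le1$. These two facts give
$\Phi\asymp\ro^{\gamma-1/2}\sigma=\ro^{\gamma-1}$.

Next, $\zeta_y=\lambda\sqrt{\ro(z)}\,J(y,t)$, and \eqref{eJ} gives
$|\zeta_t|\le N\|v_y\|_\infty|\zeta|$. Differentiating under the integral, we
find
\begin{align*}
\Phi_t&=\int\ro(z)^{\gamma-\frac12}\chi'(\zeta)\,\zeta_t\,dz,\\
\frac{\Phi_y}{J}&=\lambda\int\ro(z)^{\gamma}\chi'(\zeta)\,dz,\\
\Big(\frac{\Phi_y}{J}\Big)_y
&=\lambda^2J\int\ro(z)^{\gamma+\frac12}\chi''(\zeta)\,dz .
\end{align*}
By \eqref{supp}, $|\Phi_t|\le C\|v_y\|_\infty\ro^{\gamma-1}$ and
$|(\Phi_y/J)_y|\le C\ro^\gamma$. Together with \eqref{sup}, this proves
\eqref{LPhi}.
\end{proof}

In what follows, $M(t)=\int_0^tm\,d\tau$.

\subsection{Proof of Theorem \ref{t2}}
Since $s_0$ is bounded from below, there is $\varepsilon>0$ with
$\varepsilon\Phi(\cdot,0)\le\vt_0$. By \eqref{LPhi} and \eqref{LT},
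\[
\cL\big(\varepsilon e^{-M}\Phi\big)\le0\le\cL\vt .
\]
The positive part of $w=\varepsilon e^{-M}\Phi-\vt$ is bounded, and
$\ro\in L^1$. So Lemma \ref{lcomp} applies and gives
\[
\vt\ge\varepsilon e^{-M}\Phi\ge c\,\ro^{\gamma-1}
\qquad\text{on }\R\times[0,T].
\]
The theorem follows from \eqref{ent}.\qed

\section{Upper bound of the entropy}\label{s6}

We keep the notation of Section \ref{s5}. It remains to dominate the source in
\eqref{LT} by $\ro^\gamma$ times a function of time.

\subsection{A weighted estimate on $G$}

\begin{proposition}\label{pw}
Under the assumptions of Theorem \ref{t3}, the function
$g(t):=\|\ro^{-\gamma}G^2\|_\infty$ belongs to $L^2(0,T)$.
\end{proposition}

\begin{proof}
For $\delta>0$ let $W=(\ro+\delta)^{-\gamma}$. This weight is bounded, and
$|W'|\le C\sqrt{\ro}\,W$. Here and below the constants do not depend on
$\delta$. Put $X=G_y/\sqrt{\ro}$ and $Z=\sqrt{\ro}\,\vt_y$. By (H1),
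\[
\Big|\frac{(WG)_y}{\sqrt{\ro}}-WX\Big|\le CW|G|,\qquad
\Big|\frac{(WP)_y}{\sqrt{\ro}}-WZ\Big|\le CWP .
\]
Moreover $\sqrt{\ro}\,F=\mu X-\kappa(\gamma-1)Z/J$ and $\sqrt{\ro}\,q=Z/J$.

Use \eqref{eG} with the weight $W$, and test \eqref{eT} with $WP$. Both steps
are justified as in Section \ref{sscut}, since $\sqrt{\ro}\,FWG$ and $qWP$ are
integrable. Young's inequality gives
\begin{align*}
\frac d{dt}\int WJG^2+\mu\int WX^2
&\le C\int WZ^2+C(1+\|v_y\|_\infty)\int WG^2,\\
\frac d{dt}\int WP^2+c\int WZ^2
&\le C(1+\|v_y\|_\infty)\int W(G^2+P^2).
\end{align*}
Since $s_0$ is bounded from above, $P\le C\ro^\gamma$ at $t=0$. Therefore
\[
\int W(G^2+P^2)\Big|_{t=0}\le
C\int\big(\ro^{-\gamma}|v_0'|^2+\ro^\gamma\big)<\infty .
\]
Add a large multiple of the second differential inequality to the first, apply
Gronwall's inequality with \eqref{sup}, and let $\delta\downarrow0$. We obtain
\[
\ro^{-\gamma/2}G\in L^\infty_tL^2,\qquad
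\ro^{-(\gamma+1)/2}G_y\in L^2_tL^2 .
\]
As $|\ro'|\le C\ro\le C$, it follows that
$\ro^{-\gamma/2}G\in L^\infty_tL^2\cap L^2_tH^1$. By \eqref{sob}, this space
is contained in $L^4_tL^\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Set
\[
\overline\vt=\Lambda\Big(1+\int_0^tg\,d\tau\Big)e^{M(t)}\,\Phi .
\]
If the constant $\Lambda$ is large, then $\overline\vt(\cdot,0)\ge\vt_0$, and
Proposition \ref{pbar} and \eqref{LT} give
\[
\cL\overline\vt\ge c_v\Lambda g\,\ro\Phi\ge c\Lambda g\,\ro^\gamma
\ge\frac{JG^2}{\mu}=\cL\vt .
\]
Since $(\vt-\overline\vt)_+\le\vt$, Lemma \ref{lcomp} applies to
$w=\vt-\overline\vt$. Hence
\[
\vt\le\overline\vt\le C\ro^{\gamma-1}\qquad\text{on }\R\times[0,T],
\]
and \eqref{ent} shows that $s$ is bounded from above.\qed

\end{document}
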